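\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\On}{{\sf On}}
\newcommand{\id}{{\sf id}}
\newcommand{\ot}{\operatorname{ot}}

\begin{document}

\title{Cohyperations of arbitrary ordinal functions\\ and the limits of pointwise maximality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{weak cohyperation} of an initial ordinal function $f$ is a family of initial functions with $g^0=\id$, $g^1=f$ and $g^{\xi+\zeta}=g^\zeta g^\xi$. The main theorem of Fern\'andez-Duque and Joosten on these families asserts that there is always a pointwise greatest one. We show that this is false, already for the end-logarithm, and we determine what holds in its place.

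We extend their recursion to arbitrary functions $f\colon\On\to\On$ and prove that the resulting family is the greatest both for images of initial segments and for the lexicographic order on orbits. We then compute the exact set of values that weak cohyperations take at any given exponent and argument. An initial function has a pointwise greatest weak cohyperation if and only if it is non-decreasing on the order type of its class of fixed points.

We also classify all weak cohyperations and all maximal ones, and give a necessary and sufficient condition for the maximal one to be unique. Finally, we extend the theorem on left adjoints of hyperations to discontinuous functions and prove a converse to it.
\end{abstract}

\section{Introduction}

Veblen \cite{Veblen} showed in 1908 how to build a transfinite hierarchy from a normal function by repeatedly enumerating fixed points. A century later, Fern\'andez-Duque and Joosten \cite{FJ} recast this hierarchy as a form of iteration. Each normal function $s$ belongs to a pointwise least family of normal functions with $s^{(0)}=\id$, $s^{(1)}=s$ and $s^{(\xi+\zeta)}=s^{(\xi)}s^{(\zeta)}$. This family is the \emph{hyperation} of $s$, and its members indexed by powers of $\omega$ are Veblen's functions.

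To invert such a family one has to compose in the opposite order. For this purpose \cite{FJ} considers \emph{initial} functions, those under which the image of every initial segment of the ordinals is again an initial segment. A \emph{weak cohyperation} of an initial function $f$ is a family of initial functions such that
\begin{equation}\label{eq:add}
g^0=\id,\qquad g^1=f,\qquad g^{\xi+\zeta}=g^\zeta g^\xi .
\end{equation}
One such family $\langle f^\xi\rangle_{\xi\in\On}$ is constructed there by recursion. The result presented as the main theorem \cite[Theorem 7.10]{FJ}\footnote{We follow the numbering of the arXiv version of \cite{FJ}.} states that it dominates all others:
\begin{equation}\label{eq:claim}
g^\xi\alpha\leq f^\xi\alpha\quad\text{for every weak cohyperation $g$ of $f$ and all $\xi,\alpha$.}
\end{equation}

The principal example is the \emph{end-logarithm}, given by $\ell0=0$ and $\ell(\gamma+\omega^\delta)=\delta$. Its iterates, the \emph{hyperlogarithms}, are a basic tool in the semantics of transfinite provability logic. They are introduced by recursion in \cite{Models}, but in \cite{Aguilera,AF,Poly,Worms} pointwise maximality is taken as their definition.

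The recursion is sound, but \eqref{eq:claim} is false: $\ell$ has no pointwise greatest weak cohyperation at all. We know of no earlier observation of this. Our aim is to find the exact range of validity of \eqref{eq:claim}, and to replace it by a theorem that needs no hypothesis on $f$.

We therefore let $f\colon\On\to\On$ be arbitrary, and require only that the iterates with limit exponent be initial. The \emph{components} of $f$ are the classes of the least equivalence relation identifying each $\alpha$ with $f\alpha$. Let $\theta$ be the order type of the class of their least elements; it is an ordinal or $\On$. For initial $f$ it is the order type of the class of fixed points. We construct a \emph{canonical} weak cohyperation $\langle f^\xi\rangle_{\xi\in\On}$, which for initial $f$ is that of \cite{FJ}, and prove the following.
\begin{enumerate}
\item Every weak cohyperation $g$ satisfies $\{g^\xi\beta:\beta<\alpha\}\subseteq\{f^\xi\beta:\beta<\alpha\}$. Moreover, $\langle g^\xi\alpha\rangle_{\xi\in\On}$ is lexicographically at most $\langle f^\xi\alpha\rangle_{\xi\in\On}$ for each $\alpha$. Either property characterizes the canonical family (Theorem \ref{thm:extremal}).
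\item The possible values of $g^{\omega+\zeta}\alpha$ are exactly the ordinals $f^\zeta\beta$ with $\beta\leq f^\omega\alpha$ (Theorem \ref{thm:values}).
\item A pointwise greatest weak cohyperation exists if and only if $f^n$ is non-decreasing on $\theta$ for all $n\leq\omega$. For initial $f$, it is enough to check $n=1$ (Theorem \ref{thm:greatest}).
\item The canonical family is always maximal, in the sense that no other lies above it. It is the only maximal one if and only if $f^\xi\beta\leq f^\xi(\beta+1)$ for all $\xi$ and all $\beta$ with $\beta+1<\theta$ (Theorem \ref{thm:unique}).
\end{enumerate}
The last result rests on a classification of all weak cohyperations and of the maximal ones (Theorem \ref{thm:class}). For $\ell$ there is a proper class of maximal ones, so the usual definition of hyperlogarithms cannot be rescued by reading ``maximal'' in the weaker sense.

The inversion theorem \cite[Theorem 9.1]{FJ} is correct for the recursively defined family. We remove its continuity hypothesis and show that the inversion identities determine that family among all left-additive families, initial or not (Theorem \ref{thm:inv}).

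\medskip\noindent
{\bf Plan of the paper.} Section \ref{sec:counter} fixes the definitions and gives the counterexample, and Section \ref{sec:initial} collects the facts we need on initial functions. In Section \ref{sec:canonical} we construct the canonical family and prove its extremal properties. Sections \ref{sec:greatest} and \ref{sec:maximal} treat greatest and maximal weak cohyperations, respectively. Section \ref{sec:inv} turns to hyperations and applies our results to logarithms.

\section{Greatest vs.\ maximal}\label{sec:counter}

Functions go from $\On$ to $\On$, and juxtaposition denotes both application and composition. An ordinal is the set of its predecessors, and $u[X]$ is the image of $X$ under $u$. Thus $u[\alpha]=\{u\beta:\beta<\alpha\}$, and $u$ is \emph{initial} if $u[\alpha]$ is an ordinal for every $\alpha$. We write $\ot X$ for the order type of $X$, and $-\xi+\zeta$ for the ordinal $\eta$ with $\xi+\eta=\zeta$. The ordinal $0$ does not count as a limit. Statements about classes may be read in G\"odel--Bernays set theory.

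\begin{definition}[Weak cohyperation]
A \emph{weak cohyperation} of a function $f$ is a family $g=\langle g^\xi\rangle_{\xi\in\On}$ satisfying \eqref{eq:add} in which $g^\lambda$ is initial for every limit $\lambda$. The \emph{orbit} of $\alpha$ under $g$ is $\langle g^\xi\alpha\rangle_{\xi\in\On}$.

We write $g\leq k$ if $g^\xi\alpha\leq k^\xi\alpha$ for all $\xi,\alpha$. A weak cohyperation $g$ of $f$ is \emph{greatest} if $k\leq g$ for every weak cohyperation $k$ of $f$. It is \emph{maximal} if $g\leq k$ holds only for $k=g$.
\end{definition}

The last identity of \eqref{eq:add} is called \emph{left additivity}. It implies that
\begin{equation}\label{eq:absorb}
g^{\omega^\rho}g^\eta=g^{\omega^\rho}\qquad\text{for }\eta<\omega^\rho .
\end{equation}
Initial functions are closed under composition. So if $f$ is initial, then so is every $g^\xi$, and our definition agrees with that of \cite{FJ}. What is called \emph{the cohyperation} there is a greatest weak cohyperation in our terminology.

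\begin{example}\label{ex:counter}
For each $\alpha$, the sequence $\alpha,\ell\alpha,\ell^2\alpha,\dots$ is eventually constant, and its final value is $0$ or an epsilon number $\varepsilon_\gamma$. Put $q\alpha=0$ in the first case and $q\alpha=1+\gamma$ in the second. This is the function $\ell^\omega$ given by the recursion of \cite{FJ}; see Lemma \ref{lem:min} below.

Let $u\alpha=\min(q\alpha,\omega)$. Then $u$ is initial, $u\ell=u$, and $uu$ is identically $0$. Hence
\[
g^n=\ell^n,\qquad g^{\omega+n}=\ell^nu\quad(n<\omega),\qquad g^\xi=0\quad(\xi\geq\omega\cdot2)
\]
defines a weak cohyperation of $\ell$. At $\alpha=\varepsilon_{\omega+1}$ we have
\[
\ell^{\omega+1}\alpha=\ell(\omega+1)=0<1=\ell\omega=g^{\omega+1}\alpha,
\]
so \eqref{eq:claim} fails.

No other weak cohyperation $k$ is greatest either. If it were, then $k^\omega\alpha\geq q\alpha=\omega+1$. But $k^\omega\leq q$ by Lemma \ref{lem:initial}.4 below, so $k^\omega\alpha=\omega+1$ and $k^{\omega+1}\alpha=0<g^{\omega+1}\alpha$.
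\end{example}

The gap in the proof of \cite[Theorem 7.10]{FJ} is in the treatment of Clause 4. There the exponent is written as $\xi'+\omega^\rho$ and \cite[Lemma 7.9]{FJ} is applied. That lemma needs $\rho>0$, so successor exponents are not covered.

\section{Initial functions}\label{sec:initial}

The \emph{kernel} of $u$ is the equivalence relation $u\alpha=u\beta$, and $R(u)$ denotes the class of least elements of its classes. The correspondence between initial functions and their kernels is familiar from dual Ramsey theory, where such functions are called rigid surjections; see for instance \cite{Solecki}.

\begin{lemma}\label{lem:initial}
Let $u$ be initial.
\begin{enumerate}
\item $u\alpha\leq u[\alpha]=\ot(R(u)\cap\alpha)\leq\alpha$, and $u\alpha=u[\alpha]$ if and only if $\alpha\in R(u)$.
\item $u\alpha=\alpha$ if and only if $\alpha\in u[\alpha+1]$. If $u$ fixes $\alpha+1$, then it fixes $\alpha$.
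\item Every equivalence relation on $\On$ is the kernel of exactly one initial function. It is given by $\alpha\mapsto\ot(R\cap\pi\alpha)$, where $\pi\alpha$ is the least element of the class of $\alpha$ and $R$ is the range of $\pi$.
\item If $h$ is initial and constant on each class of the kernel of $u$, then $R(h)\subseteq R(u)$ and $h\leq u$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf 1.} Both $u[\alpha]$ and $u[\alpha]\cup\{u\alpha\}$ are ordinals. So $u\alpha=u[\alpha]$ if $\alpha\in R(u)$, and $u\alpha<u[\alpha]$ otherwise. The formula for $u[\alpha]$ follows by induction.

{\bf 2.} The equivalence holds because $u\beta\leq\beta<\alpha$ for $\beta<\alpha$. If $u$ fixes $\alpha+1$, then $u[\alpha+1]=\alpha+1$ by Item 1, so $\alpha\in u[\alpha+1]$.

{\bf 3.} The given function has the required kernel. Since $\pi[\alpha]=R\cap\alpha$, it maps $\alpha$ onto $\ot(R\cap\alpha)$, so it is initial. Uniqueness follows from Item 1.

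{\bf 4.} The inclusion is clear. With $\pi$ defined from the kernel of $u$, we get
\[
h\alpha=h\pi\alpha\leq\ot(R(h)\cap\pi\alpha)\leq\ot(R(u)\cap\pi\alpha)=u\alpha.\qedhere
\]
\end{proof}

\section{Cohyperations of arbitrary functions}\label{sec:canonical}

From now on $f$ is an arbitrary function, unless stated otherwise.

\subsection{The canonical family}

By \eqref{eq:absorb}, the iterate at $\omega^\rho$ has to identify certain arguments. We let it identify no others.

\begin{definition}[Canonical family]
Put $f^0=\id$ and $f^1=f$. For $\rho>0$, let $\sim_\rho$ be the least equivalence relation such that $\alpha\sim_\rho f^\eta\alpha$ for all $\alpha$ and all $\eta<\omega^\rho$. Let $f^{\omega^\rho}$ be the initial function with kernel $\sim_\rho$. If $\xi=\omega^{\rho_1}+\dots+\omega^{\rho_m}$ in Cantor normal form, put
\[
f^\xi=f^{\omega^{\rho_m}}\cdots f^{\omega^{\rho_1}}.
\]
\end{definition}

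This is a weak cohyperation. Indeed, $f^{\omega^\rho}f^{\omega^\delta}=f^{\omega^\rho}$ for $\delta<\rho$. The normal form of $\xi+\zeta$ arises by concatenating those of $\xi$ and $\zeta$ and deleting the terms of $\xi$ that are smaller than the first term of $\zeta$. Left additivity follows. For limit $\xi$, the function $f^\xi$ is a composition of initial functions.

Write $\pi_\rho\alpha$ for the least element of the $\sim_\rho$-class of $\alpha$, and put $R_\rho=R(f^{\omega^\rho})$. Then
\begin{equation}\label{eq:formula}
f^{\omega^\rho}\alpha=\ot(R_\rho\cap\pi_\rho\alpha).
\end{equation}
The classes of $\sim_1$ are the components of $f$. We shall use the abbreviations
\[
q=f^\omega,\qquad M=R_1,\qquad \theta=\ot M .
\]
Note that $\theta$ is the range of $q$.

\begin{lemma}\label{lem:min}
Suppose either that $\rho>1$ and $I$ is the set of limit ordinals below $\omega^\rho$, or that $f$ is initial, $\rho>0$ and $I=\omega^\rho$. Then
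\[
\pi_\rho\alpha=\min_{\eta\in I}f^\eta\alpha,\qquad R_\rho=\{\alpha: f^\eta\alpha=\alpha\text{ for all }\eta\in I\}.
\]
\end{lemma}

\begin{proof}
The functions $f^\eta$ with $\eta\in I$ are initial, and $-\eta+\eta'\in I$ whenever $\eta<\eta'$ lie in $I$. Hence $f^{\eta'}\alpha\leq f^\eta\alpha\leq\alpha$. So the minimum, call it $m\alpha$, is the eventual value of $f^\eta\alpha$ along $I$.

For $\delta<\omega^\rho$, the ordinals $\delta+\eta$ with $\eta\in I$ form a cofinal subset of $I$. Therefore $mf^\delta=m$, and $m$ is constant on each $\sim_\rho$-class. Since also $m\alpha\sim_\rho\alpha$ and $m\alpha\leq\alpha$, we have $m=\pi_\rho$. Finally, $R_\rho$ is the class of fixed points of $\pi_\rho$.
\end{proof}

In particular, the values of the limit iterates below an ordinal $\gamma$ depend only on the restriction of $q$ to $\gamma$. Our recursion can thus be carried out on sets.

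Suppose that $f$ is initial. Then $M$ is its class of fixed points. If $\pi_\rho\alpha<\alpha$, then $f^{\omega^\rho}\alpha=f^{\omega^\rho}\pi_\rho\alpha$, and otherwise $f^{\omega^\rho}\alpha=\sup_{\beta<\alpha}(f^{\omega^\rho}\beta+1)$. These are the clauses for $\omega^\rho$ in \cite[Definition 7.5]{FJ}, so the two constructions agree. For any single function $u$, the notation $u^\xi$ will refer to its canonical family.

\begin{corollary}\label{cor:local}
Let $u,h$ be initial and let $\Gamma$ be an ordinal or $\On$.
\begin{enumerate}
\item If $u$ and $h$ agree on $\Gamma$, then so do $u^\xi$ and $h^\xi$ for all $\xi$.
\item If $u$ is non-decreasing on $\Gamma$, then so is every $u^\xi$.
\end{enumerate}
\end{corollary}

\begin{proof}
Both claims follow by induction on $\xi$. Initial functions map $\Gamma$ into itself, so the claims are preserved under composition. At $\omega^\rho$ use \eqref{eq:formula} and Lemma \ref{lem:min}, noting that a pointwise minimum of non-decreasing functions is non-decreasing.
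\end{proof}

\subsection{Extremal properties}

We can now prove the statement that replaces \eqref{eq:claim}.

\begin{theorem}\label{thm:extremal}
Let $f$ be any function. The following hold for every weak cohyperation $g$ of $f$ and every $\alpha$.
\begin{enumerate}
\item $g^\xi[\alpha]\subseteq f^\xi[\alpha]$ for all $\xi$.
\item If $\xi$ is least such that $g^\xi\alpha\neq f^\xi\alpha$, then $g^\xi\alpha<f^\xi\alpha$.
\end{enumerate}
Each of these two properties distinguishes the canonical family from all other weak cohyperations of $f$.
\end{theorem}

\begin{proof}
{\bf 1.} We use induction on $\xi$. For finite $\xi$ the two functions coincide.

Let $\xi=\omega^\rho$ with $\rho>0$. By Lemma \ref{lem:initial}.1, it suffices to show that $R(g^\xi)\subseteq R_\rho$. For $\rho=1$ this holds because $g^\omega$ is constant on components. For $\rho>1$, take $\beta\in R(g^\xi)$ and a limit $\eta<\xi$. We have $g^\eta\beta\leq\beta$ and $g^\xi g^\eta\beta=g^\xi\beta$, so $g^\eta\beta=\beta$. By the induction hypothesis,
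\[
\beta\in g^\eta[\beta+1]\subseteq f^\eta[\beta+1],
\]
whence $f^\eta\beta=\beta$ by Lemma \ref{lem:initial}.2. Thus $\beta\in R_\rho$ by Lemma \ref{lem:min}.

In the remaining case $\xi=\omega^\rho+\zeta$, where $\rho>0$ and both summands are smaller than $\xi$. Since $g^{\omega^\rho}[\alpha]$ is an ordinal, the induction hypothesis gives
\[
g^\xi[\alpha]=g^\zeta[g^{\omega^\rho}[\alpha]]\subseteq f^\zeta[g^{\omega^\rho}[\alpha]]\subseteq f^\zeta[f^{\omega^\rho}[\alpha]]=f^\xi[\alpha].
\]

{\bf 2.} The ordinal $\xi$ must be a limit, say $\xi=\sigma+\omega^\rho$ with $\rho>0$. Put $\beta=f^\sigma\alpha=g^\sigma\alpha$ and $\gamma=\pi_\rho\beta$. We claim that $g^{\omega^\rho}\beta=g^{\omega^\rho}\gamma$. For $\rho=1$, the two arguments lie in the same component. For $\rho>1$, Lemma \ref{lem:min} provides $\eta<\omega^\rho$ with
\[
\gamma=f^{\sigma+\eta}\alpha=g^{\sigma+\eta}\alpha=g^\eta\beta,
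\]
and \eqref{eq:absorb} applies. By Item 1, and since $\gamma\in R_\rho$,
\[
g^\xi\alpha=g^{\omega^\rho}\gamma\leq g^{\omega^\rho}[\gamma]\leq f^{\omega^\rho}[\gamma]=f^{\omega^\rho}\gamma=f^\xi\alpha .
\]

Clearly at most one family has the second property. If $g$ shares the first property with the canonical family, then $g^\xi[\alpha]=f^\xi[\alpha]$ for all $\xi,\alpha$. Hence $R(g^{\omega^\rho})=R_\rho$ for all $\rho>0$. Assume inductively that $g^\eta=f^\eta$ for all $\eta<\omega^\rho$. Then $g^{\omega^\rho}$ is constant on $\sim_\rho$-classes, so
\[
g^{\omega^\rho}\alpha=g^{\omega^\rho}\pi_\rho\alpha=\ot(R_\rho\cap\pi_\rho\alpha)=f^{\omega^\rho}\alpha .
\]
By additivity, $g$ is the canonical family.
\end{proof}

\begin{corollary}\label{cor:max}
Let $g$ be a weak cohyperation of $f$. If $g^\xi\alpha\geq f^\xi\alpha$ for a given $\alpha$ and all $\xi$, then $g^\xi\alpha=f^\xi\alpha$ for all $\xi$. In particular, the canonical family is maximal.
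\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:extremal}.2.
\end{proof}

\subsection{Skeletons}

The \emph{skeleton} of a weak cohyperation $g$ is the family $\langle g^{\omega\xi}\rangle_{\xi\in\On}$. It consists of initial functions even when $f$ is not initial.

\begin{lemma}\label{lem:skeleton}
The skeletons of the weak cohyperations of $f$ are exactly the left-additive families $v$ of initial functions with $v^0=\id$ and $v^1f=v^1$. The weak cohyperation with skeleton $v$ is given by
\begin{equation}\label{eq:skeleton}
g^{\omega\xi+n}=f^nv^\xi\qquad(n<\omega).
\end{equation}
The skeleton of the canonical family is $\langle q^\xi\rangle_{\xi\in\On}$.
\end{lemma}

\begin{proof}
Every skeleton has the stated properties and satisfies \eqref{eq:skeleton}. Conversely, let $v$ be given. For $\zeta>0$ we have $v^\zeta=v^{-1+\zeta}v^1$, so $v^\zeta f=v^\zeta$ and
\[
f^mv^\zeta f^nv^\xi=f^mv^{\xi+\zeta}.
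\]
This matches the identity $(\omega\xi+n)+(\omega\zeta+m)=\omega(\xi+\zeta)+m$. The case $\zeta=0$ is trivial, so \eqref{eq:skeleton} defines a weak cohyperation.

Now $\langle f^{\omega\xi}\rangle_\xi$ is a weak cohyperation of $q$, and $\langle q^\xi\rangle_\xi$ is the skeleton of a weak cohyperation of $f$. Applying Theorem \ref{thm:extremal}.1 to both $q$ and $f$ gives $f^{\omega\xi}[\alpha]=q^\xi[\alpha]$. The uniqueness part of that theorem, applied to $q$, yields $f^{\omega\xi}=q^\xi$.
\end{proof}

If $u$ is initial and $uf=u$, we let $g_u$ be the weak cohyperation of $f$ with skeleton $\langle u^\xi\rangle_\xi$. By Corollary \ref{cor:local}.1,
\begin{equation}\label{eq:agree}
\text{if $u$ and $q$ agree on $\gamma$, then $g_u^\xi$ and $f^\xi$ agree on $\gamma$ for all $\xi$.}
\end{equation}

\section{Greatest weak cohyperations}\label{sec:greatest}

At finite exponents all weak cohyperations of $f$ coincide. Every other exponent has the form $\omega+\zeta$, so the next theorem gives the optimal pointwise bound in all cases.

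\begin{theorem}\label{thm:values}
For every function $f$ and all ordinals $\zeta,\alpha$,
\[
\{g^{\omega+\zeta}\alpha: g\text{ is a weak cohyperation of }f\}=\{f^\zeta\beta:\beta\leq f^\omega\alpha\}.
\]
\end{theorem}

\begin{proof}
We have $g^\omega\alpha\leq q\alpha$ by Lemma \ref{lem:initial}.4. Theorem \ref{thm:extremal}.1 then gives
\[
g^{\omega+\zeta}\alpha=g^\zeta g^\omega\alpha\in g^\zeta[q\alpha+1]\subseteq f^\zeta[q\alpha+1].
\]
Conversely, let $\beta\leq q\alpha$ and define $u\gamma=\min(q\gamma,\beta)$. Then $u$ is initial, $uf=u$ and $u\alpha=\beta$. Since $q\gamma\leq\gamma$, the functions $u$ and $q$ agree on $\beta+1$. By \eqref{eq:agree},
\[
g_u^{\omega+\zeta}\alpha=g_u^\zeta\beta=f^\zeta\beta.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:greatest}
For every function $f$, the following are equivalent:
\begin{enumerate}
\item $f$ has a greatest weak cohyperation;
\item the canonical family is greatest;
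\item $f^\xi$ is non-decreasing on $\theta$ for every $\xi$;
\item $f^n$ is non-decreasing on $\theta$ for every $n\leq\omega$.
\end{enumerate}
If $f$ is initial, they hold if and only if $f$ is non-decreasing on the order type of its class of fixed points.
\end{theorem}

\begin{proof}
Conditions 1 and 2 are equivalent by Corollary \ref{cor:max}. By Theorem \ref{thm:values}, Condition 2 says that $f^\zeta\beta\leq f^\zeta q\alpha$ whenever $\beta\leq q\alpha$. Since $q$ has range $\theta$, this is Condition 3, which trivially implies Condition 4.

Assume Condition 4. By Corollary \ref{cor:local}.2, every $q^\xi$ is a non-decreasing map of $\theta$ into itself. Hence $f^{\omega\xi+n}=f^nq^\xi$ is non-decreasing on $\theta$.

The final claim follows from Corollary \ref{cor:local}.2 applied to $f$.
\end{proof}

\begin{example}
The successor function is not initial. Its finite iterates are increasing and $f^\omega(\omega\gamma+n)=\gamma$, so it has a greatest weak cohyperation.

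For $f\alpha=\alpha+2$, the finite iterates are again increasing and $\theta=\On$, but $f^\omega1=1$ and $f^\omega2=0$. So the case $n=\omega$ cannot be dropped from Condition 4.
\end{example}

\section{Maximal weak cohyperations}\label{sec:maximal}

To describe all maximal families, we shall build weak cohyperations by recursion on the argument instead of the exponent.

\subsection{Labels}

A \emph{label} for $\alpha$ is either the symbol $\infty$ or a pair $(\tau,p)$, where $\tau$ is a power of $\omega$, possibly $1$, and $p<\alpha$. An assignment of labels to all ordinals determines a family $v$ by recursion on $\alpha$. If the label of $\alpha$ is $\infty$, then $v^\xi\alpha=\alpha$ for all $\xi$. If it is $(\tau,p)$, then
\[
v^\xi\alpha=\alpha\quad\text{for }\xi<\tau,\qquad v^{\tau+\zeta}\alpha=v^\zeta p .
\]

\begin{lemma}\label{lem:labels}
This is a bijection between assignments of labels and left-additive families $v$ such that $v^0=\id$ and $v^\xi\alpha\leq\alpha$ for all $\xi,\alpha$.
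\end{lemma}

\begin{proof}
Given an assignment, it is clear that $v^0=\id$ and $v^\xi\alpha\leq\alpha$. We prove $v^\zeta v^\xi\alpha=v^{\xi+\zeta}\alpha$ by induction on $\alpha$. We may assume that $\alpha$ has a label $(\tau,p)$. If $\xi\geq\tau$, the identity follows from the induction hypothesis for $p$. If $\xi<\tau$, its left side is $v^\zeta\alpha$. In that case either $\zeta$ and $\xi+\zeta$ are both below $\tau$, or $\xi+\zeta=\zeta$.

Conversely, let $v$ be given. If no $v^\xi$ moves $\alpha$, label it $\infty$. Otherwise let $\tau$ be least with $v^\tau\alpha<\alpha$. Then $\tau$ is positive and is not the sum of two smaller ordinals, so it is a power of $\omega$. The label $(\tau,v^\tau\alpha)$ reproduces the orbit of $\alpha$, and no other label does.
\end{proof}

Suppose that labels have been assigned below $\alpha$, and that $v^\xi[\beta]$ is an ordinal for all $\xi$ and all $\beta\leq\alpha$. We call $(\tau,p)$ \emph{admissible} at $\alpha$ if
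\[
v^\xi[\alpha]=\alpha\ \text{ for all }\xi<\tau\qquad\text{and}\qquad p\leq v^\tau[\alpha].
\]
We call $\infty$ admissible if $v^\xi[\alpha]=\alpha$ for all $\xi$. Admissibility depends only on the labels below $\alpha$. Some label is always admissible, namely $\infty$ if $\alpha=0$ and $(1,0)$ otherwise.

\begin{lemma}\label{lem:adm}
In this situation, all the sets $v^\xi[\alpha+1]$ are ordinals if and only if the label of $\alpha$ is admissible.
\end{lemma}

\begin{proof}
These sets are ordinals exactly when $v^\xi\alpha\leq v^\xi[\alpha]$ for all $\xi$. Since $v^\xi[\alpha]\leq\alpha$, this settles the case of the label $\infty$. For $(\tau,p)$, admissibility expresses the inequalities with $\xi\leq\tau$. They imply the remaining ones, since $v^\zeta[p+1]$ is an ordinal and therefore
\[
v^{\tau+\zeta}\alpha=v^\zeta p\leq v^\zeta[p]\leq v^\zeta[v^\tau[\alpha]]=v^{\tau+\zeta}[\alpha].\qedhere
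\]
\end{proof}

By the labels of a weak cohyperation $g$ we mean those of its skeleton. Through \eqref{eq:skeleton}, the labels up to and including that of $\alpha$ determine the orbit of $\alpha$. We say that $g$ can be \emph{improved at} $\alpha\in M$ if replacing the label of $\alpha$ by some other admissible label yields an orbit of $\alpha$ that is pointwise at least the original one.

\begin{theorem}\label{thm:class}
The weak cohyperations of $f$ correspond bijectively to the assignments in which
\begin{enumerate}
\item each $\alpha\in M$ carries an arbitrary admissible label, and
\item each $\alpha\notin M$ carries the label $(1,v^1\pi_1\alpha)$.
\end{enumerate}
A weak cohyperation is maximal if and only if it cannot be improved at any $\alpha\in M$.
\end{theorem}

\begin{proof}
The condition $v^1f=v^1$ says that $v^1\alpha=v^1\pi_1\alpha$ for all $\alpha\notin M$. For such $\alpha$ we have $v^1\pi_1\alpha\leq\pi_1\alpha<\alpha$, so the condition amounts to Clause 2. The label prescribed there is always admissible. The first claim now follows from Lemmas \ref{lem:skeleton}, \ref{lem:labels} and \ref{lem:adm}.

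Suppose that $g\leq k$ and $g\neq k$, and let $\alpha$ be the first ordinal at which their labels differ. Then $\alpha\in M$, and the label that $k$ gives to $\alpha$ improves $g$ there.

Conversely, suppose that the label $d$ improves $g$ at $\alpha$, and let $v$ be the skeleton of $g$. Give $\alpha$ the label $d$, keep the labels of all other elements of $M$, and label the ordinals outside $M$ according to Clause 2. Let $w$ be the resulting family, and put $k^{\omega\xi+n}=f^nw^\xi$. We show by induction on $\gamma$ that
\begin{quote}
the label of $\gamma$ is admissible for $w$, and $g^\xi\gamma\leq k^\xi\gamma$ for all $\xi$.
\end{quote}
This is clear for $\gamma\leq\alpha$, so let $\gamma>\alpha$.

If $\gamma\notin M$, its label is admissible. For infinite $\xi$ we have
\[
g^\xi\gamma=g^\xi\pi_1\gamma\leq k^\xi\pi_1\gamma=k^\xi\gamma,
\]
and for finite $\xi$ there is nothing to prove.

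Now let $\gamma\in M$. By the induction hypothesis, each $w^\xi[\gamma]$ is an ordinal and $v^\xi\beta\leq w^\xi\beta$ for $\beta<\gamma$. Hence
\[
v^\xi[\gamma]\leq w^\xi[\gamma]\leq\gamma,
\]
so the old label of $\gamma$ remains admissible. If it is $\infty$, the orbit of $\gamma$ is unchanged. If it is $(\tau,p)$, the orbit is unchanged before $\omega\tau$, and afterwards
\[
g^{\omega\tau+\zeta}\gamma=g^\zeta p\leq k^\zeta p=k^{\omega\tau+\zeta}\gamma .
\]
Thus $k$ is a weak cohyperation with $g\leq k$ and $g\neq k$.
\end{proof}

\subsection{Uniqueness}

Non-canonical maximal families can be obtained by merging two consecutive components.

\begin{lemma}\label{lem:merge}
Suppose that $\beta+1<\theta$ and $f^\zeta\beta>f^\zeta(\beta+1)$, and that either $\zeta$ is finite or $q(\beta+1)\neq\beta+1$. Let $\alpha\in M$ satisfy $q\alpha=\beta+1$. Then $f$ has a maximal weak cohyperation $g$ with $R(g^\omega)=M\setminus\{\alpha\}$.
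\end{lemma}

\begin{proof}
Let $\alpha'<\alpha$ be the element of $M$ with $q\alpha'=\beta$. Let $u$ be the initial function whose kernel arises from $\sim_1$ by merging the classes of $\alpha'$ and $\alpha$. Then $uf=u$, $R(u)=M\setminus\{\alpha\}$ and $u\alpha=\beta$, and $u$ agrees with $q$ below $\alpha$. Put $g=g_u$. By \eqref{eq:agree}, every ordinal below $\alpha$ has its canonical orbit under $g$. Note that $\beta+1=q\alpha\leq\alpha$.

Let $k$ be a weak cohyperation with $g\leq k$. By Corollary \ref{cor:max}, the ordinals below $\alpha$ also have their canonical orbits under $k$. It follows that
\[
k^\zeta(\beta+1)=f^\zeta(\beta+1),
\]
because either $\zeta$ is finite or $\beta+1<\alpha$.

We have $\beta=u\alpha\leq k^\omega\alpha\leq q\alpha=\beta+1$. If $k^\omega\alpha=\beta+1$, then
\[
f^\zeta(\beta+1)=k^{\omega+\zeta}\alpha\geq g^{\omega+\zeta}\alpha=g^\zeta\beta=f^\zeta\beta,
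\]
contrary to our assumption. So $k^\omega\alpha=\beta=k^\omega\alpha'$. Lemma \ref{lem:initial}.4 now gives $k^\omega\leq u$, and hence $k^\omega=u$.

The skeleton of $k$ is therefore a weak cohyperation of $u$ lying above the canonical family of $u$. By Corollary \ref{cor:max} the two coincide, so $k=g$.
\end{proof}

\begin{theorem}\label{thm:unique}
A function $f$ has exactly one maximal weak cohyperation if and only if
\begin{equation}\label{eq:succ}
f^\xi\beta\leq f^\xi(\beta+1)\quad\text{for all $\xi$ and all $\beta$ with $\beta+1<\theta$.}
\end{equation}
\end{theorem}

\begin{proof}
Assume \eqref{eq:succ}, and let $g$ be a non-canonical weak cohyperation with skeleton $v$. Let $\alpha$ be the first ordinal whose label is not the canonical one. Then $\alpha\in M$, and all smaller ordinals have their canonical orbits. We shall improve $g$ at $\alpha$.

Let $\tau\geq1$ be the first exponent at which $v^\tau$ or $q^\tau$ moves $\alpha$. Since the labels differ, the two orbits of $\alpha$ first differ at $\omega\tau$. By Theorem \ref{thm:extremal}.2, $v^\tau\alpha<q^\tau\alpha$. So the label of $\alpha$ in $g$ is $(\tau,p)$, where
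\[
p+1\leq q^\tau\alpha\leq q\alpha<\theta .
\]
There are two cases.

If $p+1<\alpha$, we replace the label by $(\tau,p+1)$. This is admissible, since $p+1\leq q^\tau[\alpha]=v^\tau[\alpha]$.

If $p+1=\alpha$, we replace it by the canonical label, which is admissible because the labels below $\alpha$ are canonical. Note that here $q^\tau\alpha=\alpha=p+1$.

In both cases the orbit of $\alpha$ is unchanged before $\omega\tau$, and its value at $\omega\tau+\zeta$ changes from $f^\zeta p$ to $f^\zeta(p+1)$. By \eqref{eq:succ} this is an improvement. Theorem \ref{thm:class} shows that $g$ is not maximal.

Conversely, suppose that \eqref{eq:succ} fails. Let $\beta$ be least such that $\beta+1<\theta$ and $f^\zeta\beta>f^\zeta(\beta+1)$ for some $\zeta$, and write $\zeta=\omega\xi+n$. If $q(\beta+1)\neq\beta+1$, then Lemma \ref{lem:merge} provides a non-canonical maximal family. If $q^\xi$ fixes $\beta+1$, then it also fixes $\beta$ by Lemma \ref{lem:initial}.2. In that case $f^n\beta>f^n(\beta+1)$, and Lemma \ref{lem:merge} applies again.

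Otherwise, the canonical label of $\beta+1$ is $(\tau,p)$ with $1<\tau\leq\xi$. For $\eta<\tau$, the function $q^\eta$ fixes $\beta+1$ and hence $\beta$. By Lemma \ref{lem:min} applied to $q$, both ordinals belong to $R(q^\tau)$. Putting $\beta'=q^\tau\beta$, we obtain
\[
\beta'+1=q^\tau(\beta+1)=p\leq\beta .
\]
For $\zeta'=-\omega\tau+\zeta$ we then have
\[
f^{\zeta'}\beta'=f^\zeta\beta>f^\zeta(\beta+1)=f^{\zeta'}(\beta'+1),
\]
which contradicts the minimality of $\beta$.
\end{proof}

The criteria of Theorems \ref{thm:greatest} and \ref{thm:unique} differ even for initial functions.

\begin{example}
Let $fn=n$ and $f(\omega+n+1)=\omega+n$ for $n<\omega$, let $f\omega=0$, and let $f\alpha=\omega\cdot2$ for $\alpha\geq\omega\cdot2$. This function is initial. Its fixed points are the natural numbers and $\omega\cdot2$, so $\theta=\omega+1$.

Since $f1>f\omega$, there is no greatest weak cohyperation. However, every $f^\xi$ is the identity on $\omega$ by Corollary \ref{cor:local}.1. So \eqref{eq:succ} holds, and the canonical family is the only maximal one.
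\end{example}

\section{Hyperations without continuity}\label{sec:inv}

\subsection{Left adjoints}

Let $s$ be strictly increasing. As in \cite{FJ}, a \emph{left adjoint} of $s$ is a function $f$ such that $fs=\id$ and $f\alpha<\beta$ whenever $\alpha<s\beta$. One exists exactly when $s0=0$.

If $f$ is a left adjoint of $s$, then $s\beta$ is the least preimage of $\beta$ under $f$, and $f[\alpha]=\{\beta:s\beta<\alpha\}$. So $f$ is initial and onto. Conversely, by Lemma \ref{lem:initial}.1, an initial surjection $u$ is a left adjoint of the increasing enumeration $u_*$ of $R(u)$. It has the same fixed points as $u_*$. Directly from the definition, $(hu)_*=u_*h_*$ for initial surjections $h,u$.

By an \emph{increasing iteration} of $s$ we mean a family of strictly increasing functions with $k^0=\id$, $k^1=s$ and $k^{\xi+\zeta}=k^\xi k^\zeta$. No continuity is required.

\begin{theorem}\label{thm:inv}
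Let $s$ be strictly increasing and let $f$ be a left adjoint of $s$. Then $s$ has an increasing iteration if and only if every $f^\xi$ is onto. In that case:
\begin{enumerate}
\item the functions $s^{(\xi)}=(f^\xi)_*$ form the pointwise least increasing iteration of $s$, and $f^\xi$ is a left adjoint of $s^{(\xi)}$;
\item if $g$ is any left-additive family of functions with $g^1=f$ and $g^\xi s^{(\xi)}=\id$ for all $\xi$, then $g^\xi=f^\xi$ for all $\xi$.
\end{enumerate}
An increasing iteration exists whenever the fixed points of $s$ meet every closed unbounded class. If $s$ is normal, then $\langle s^{(\xi)}\rangle_{\xi\in\On}$ is its hyperation.
\end{theorem}

\begin{proof}
If every $f^\xi$ is onto, then $s^{(\xi+\zeta)}=(f^\zeta f^\xi)_*=s^{(\xi)}s^{(\zeta)}$, so we have an increasing iteration.

Conversely, let $k$ be an increasing iteration. We show by induction that $f^\xi$ is onto and $s^{(\xi)}\leq k^\xi$; this also proves Item 1. The claim is clear for $\xi\leq1$. It passes to sums, since increasing functions preserve inequalities.

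Let $\xi=\omega^\rho$ with $\rho>0$, and let $\alpha$ be a value of $k^\xi$. For $\eta<\xi$ we have $k^\eta k^\xi=k^\xi$, so
\[
\alpha\leq s^{(\eta)}\alpha\leq k^\eta\alpha=\alpha .
\]
Thus $f^\eta$ fixes $\alpha$, and Lemma \ref{lem:min} shows that the range of $k^\xi$ is contained in $R_\rho$. Hence $R_\rho$ is a proper class, $f^\xi$ is onto, and the enumeration $s^{(\xi)}$ of $R_\rho$ is at most $k^\xi$.

For Item 2 we again use induction, and only the case $\xi=\omega^\rho$ with $\rho>0$ needs an argument. Given $\alpha$, Lemma \ref{lem:min} provides $\eta<\xi$ with
\[
s^{(\xi)}f^\xi\alpha=\pi_\rho\alpha=f^\eta\alpha=g^\eta\alpha .
\]
Therefore $g^\xi\alpha=g^\xi g^\eta\alpha=g^\xi s^{(\xi)}f^\xi\alpha=f^\xi\alpha$.

For the last two claims, note that $R_1$ is the class of fixed points of $s$. For $\delta\geq1$ put
\[
C_\delta=\{\alpha:\ot(R_\delta\cap\alpha)=\alpha\}.
\]
This class is closed. If $R_\delta$ is a proper class, then $C_\delta$ is also unbounded, since it contains every limit ordinal that is closed under the enumeration of $R_\delta$. By Lemma \ref{lem:initial}.1, the fixed points of $f^{\omega^\delta}$ are the elements of $R_\delta\cap C_\delta$. Lemma \ref{lem:min} then gives, by induction on $\rho$,
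\[
R_\rho=R_1\cap\bigcap_{1\leq\delta<\rho}C_\delta .
\]
An intersection of set-many closed unbounded classes is closed and unbounded. So if $R_1$ meets every closed unbounded class, then by induction every $R_\rho$ is a proper class, and every $f^\xi$ is onto.

If $s$ is normal, then $R_1$ is closed and unbounded, and hence so is every $R_\rho$. Thus every $s^{(\xi)}$ is normal. By Item 1, these functions form the least iteration of $s$ by normal functions, which is its hyperation.
\end{proof}

For normal $s$, the adjointness in Item 1 is \cite[Theorem 9.1]{FJ}. For $f=\ell$, the identity $\pi_\rho=s^{(\omega^\rho)}f^{\omega^\rho}$ used above appears in \cite[Section 4]{Poly}.

A discontinuous function covered by the theorem is the enumeration of $0$ and the ordinals of cofinality $\omega$. On the other hand, the function that fixes the natural numbers and sends every infinite $\alpha$ to $\alpha+1$ has only a set of fixed points. It therefore has no increasing iteration.

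\begin{corollary}\label{cor:adjoint}
Suppose that $s$ has an increasing iteration and that $f$ is a left adjoint of $s$. Then $f$ has a greatest weak cohyperation if and only if $s$ is normal and
\[
f\alpha=\max\{\beta:s\beta\leq\alpha\}\qquad\text{for all }\alpha.
\]
\end{corollary}

\begin{proof}
Since $f^\omega$ is onto, $\theta=\On$. By Theorem \ref{thm:greatest}, there is a greatest weak cohyperation exactly when $f$ is non-decreasing. The displayed formula clearly implies this.

Conversely, if $f$ is non-decreasing, then $s\beta\leq\alpha$ implies $\beta\leq f\alpha$, and the reverse implication holds by adjointness. This gives the formula. Taking $\alpha=\sup_{\beta<\lambda}s\beta$ for a limit $\lambda$, we get $\lambda\leq f\alpha$ and hence $s\lambda\leq\alpha$. So $s$ is continuous.
\end{proof}

\subsection{The two logarithms}

The normal function $e\alpha=-1+\omega^\alpha$ has two familiar left adjoints. One is $\ell$. The other is $L$, where $L0=0$ and $L\alpha$ is the first exponent in the Cantor normal form of $\alpha>0$.

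\begin{corollary}\
\begin{enumerate}
\item $L$ is the only left adjoint of $e$ that has a greatest weak cohyperation.
\item As $g$ ranges over the weak cohyperations of $\ell$, the values $g^{\omega+\zeta}\alpha$ are exactly the ordinals $\leq L^\zeta\ell^\omega\alpha$.
\item For every $\xi>\omega$ and every $\delta$, there are an ordinal $\alpha$ and a weak cohyperation $g$ of $\ell$ such that $\ell^\xi\alpha=0$ and $g^\xi\alpha=\delta$.
\item For each limit ordinal $\beta$ there is a maximal weak cohyperation of $\ell$, and these may be chosen pairwise distinct.
\end{enumerate}
\end{corollary}

\begin{proof}
{\bf 1.} This is an instance of Corollary \ref{cor:adjoint}.

{\bf 2.} By Theorem \ref{thm:inv}, both $\ell^\zeta$ and $L^\zeta$ are left adjoints of $e^{(\zeta)}$. By Corollary \ref{cor:local}.2, $L^\zeta$ is non-decreasing. Hence
\[
\ell^\zeta[\gamma+1]=L^\zeta[\gamma+1]=L^\zeta\gamma+1
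\]
for every $\gamma$. Now apply Theorem \ref{thm:values}.

{\bf 3.} Write $\xi=\omega+\zeta$ with $\zeta>0$, and put $\beta=e^{(\zeta)}\delta$ and $\alpha=e^{(\omega)}(\beta+1)$. Then $\ell^\xi\alpha=\ell^\zeta(\beta+1)=0$, because $\ell(\beta+1)=0$. By Theorem \ref{thm:values}, some $g$ has $g^\xi\alpha=\ell^\zeta\beta=\delta$.

{\bf 4.} For limit $\beta$ we have $\ell\beta>0=\ell(\beta+1)$, so Lemma \ref{lem:merge} applies. Different values of $\beta$ give different classes $R(g^\omega)$.
\end{proof}

\section*{Concluding remarks}

The asymmetry between hyperations and cohyperations has a simple source. Pointwise inequalities between increasing functions survive composition, whereas those between initial functions need not. What does survive for initial functions is inclusion between the images of initial segments, and for that order a greatest family always exists.

The recursively defined hyperlogarithms are unaffected by Example \ref{ex:counter}; only their description as a pointwise maximum has to change. Either property in Theorem \ref{thm:extremal} can take its place. Theorem \ref{thm:inv} offers a third definition with no extremal clause at all: the hyperlogarithms are the unique family of functions satisfying
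\[
\ell^1=\ell,\qquad \ell^{\xi+\zeta}=\ell^\zeta\ell^\xi,\qquad \ell^\xi e^{(\xi)}=\id .
\]

\begin{thebibliography}{9}

\bibitem{Aguilera}
J.~P. Aguilera.
A topological completeness theorem for transfinite provability logic.
arXiv:1609.03074.

\bibitem{AF}
J.~P. Aguilera and D.~Fern\'andez-Duque.
Strong completeness of provability logic for ordinal spaces.
\emph{Journal of Symbolic Logic} 82, 2017. arXiv:1511.05882.

\bibitem{Poly}
D.~Fern\'andez-Duque.
The polytopologies of transfinite provability logic.
\emph{Archive for Mathematical Logic} 53, 2014. arXiv:1207.6595.

\bibitem{FJ}
D.~Fern\'andez-Duque and J.~J. Joosten.
Hyperations, Veblen progressions and transfinite iteration of ordinal functions.
\emph{Annals of Pure and Applied Logic} 164, 2013. arXiv:1205.2036.

\bibitem{Models}
D.~Fern\'andez-Duque and J.~J. Joosten.
Models of transfinite provability logic.
\emph{Journal of Symbolic Logic} 78, 2013. arXiv:1204.4837.

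\bibitem{Worms}
D.~Fern\'andez-Duque and J.~J. Joosten.
Well-orders in the transfinite Japaridze algebra.
\emph{Logic Journal of the IGPL} 22, 2014. arXiv:1212.3468.

\bibitem{Solecki}
S.~Solecki.
Abstract approach to finite Ramsey theory and a self-dual Ramsey theorem.
\emph{Advances in Mathematics} 248, 2013. arXiv:1104.3950.

\bibitem{Veblen}
O.~Veblen.
Continuous increasing functions of finite and transfinite ordinals.
\emph{Transactions of the American Mathematical Society} 9:280--292, 1908.

\end{thebibliography}

\end{document}
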